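\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\PM}{\mathrm{PM}^{(2)}}
\newcommand{\tp}{\mathrm{tp}}

\title{The Olive Property and a Trichotomy for $\SOP_{3}$ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $\SOP_{3}$ theory has $\SOP_{4}$, has Shelah's olive property, or defines a triangle-free graph containing every finite triangle-free graph. This follows from an amalgamation theorem that assumes no independence relation: in an $\NSOP_{4}$ theory without the olive property, a definable relation with an infinite chain realizes every orientation of every finite triangle-free graph. For binary $\NSOP_{4}$ theories the method realizes every finite digraph without directed cycles of length at most three, so the real-valued classes $\NSOP_{r}$, $3<r\leq 4$, coincide for binary theories.

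We apply the trichotomy to Shelah's question of whether $\SOP_{3}$ precludes universal models. For regular $\mu$ and $\lambda$ with $\mu^{+}<\lambda<2^{\mu}$, some $\SOP_{3}$ theory has a universal model in $\lambda$ if and only if there is a universal triangle-free graph in $\lambda$. We then prove in ZFC that no $\SOP_{3}$ theory has a universal model in $\kappa^{+3}$ when $\kappa^{+3}<2^{\kappa}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The properties $\SOP_{1}$, $\SOP_{2}$ and $\SOP_{3}$ are now known to coincide, by work of Mutchnik \cite{Mut22a} and Chernikov \cite{Che26}. This makes $\NSOP_{4}$ the first class in Shelah's hierarchy \cite{Sh96} beyond the reach of Kim-independence \cite{KR20}. Most of what is known about $\NSOP_{4}$ theories with $\SOP_{3}$ comes from examples and from axioms modeled on them. Conant \cite{Co17} axiomatizes free amalgamation, and Mutchnik \cite{Mut22b} generalizes this framework and relates it to Conant-independence. In both frameworks a stationary independence relation is a hypothesis, and \cite{Mut22b} ends by asking for a theory of independence derived from $\NSOP_{4}$ alone.

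Behind this lies the question of whether an arbitrary theory in this region must resemble its prototype, the generic triangle-free graph. Two open problems make the question precise. The first, due to Bailetti \cite{Bai26}, concerns the property $\PM$, which amounts to defining a triangle-free graph that contains all finite triangle-free graphs (Proposition \ref{pm}).

\begin{problem}\label{bailetti}
Does every $\SOP_{3}$ theory have either the strict order property or $\PM$?
\end{problem}

Bailetti verifies this in a number of examples. He also proves it for $\NSOP_{n}$ theories, assuming an unproved hypothesis from \cite{Mut26} on the real-valued $\NSOP_{r}$ hierarchy.

The second problem is Question 0.6(1) of Shelah's \cite{Sh16}.

\begin{problem}\label{shelah}
Does $\SOP_{3}$ imply that there is no universal model in $\lambda$, when $\kappa=\kappa^{<\kappa}\ll\lambda<2^{\kappa}$?
\end{problem}

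Kojman and Shelah \cite{KS92} prove this kind of non-existence from the strict order property, and Shelah \cite{Sh96} from $\SOP_{4}$. In \cite{Sh16} he proves it from the \emph{olive property}, which some $\NSOP_{4}$ theories have, and remarks that it is unclear whether the negation of the olive property has interesting consequences. In the other direction, triangle-free graphs consistently have small universal families in $\kappa^{+}<2^{\kappa}$ (\cite{Sh93}, \cite{DS04}).

We show that the negation of the olive property does have structural consequences. Together with $\NSOP_{4}$, it produces the configurations that one would otherwise build by free amalgamation.

\begin{maintheorem}
Every $\SOP_{3}$ theory has $\SOP_{4}$, the olive property, or $\PM$.
\end{maintheorem}

Each alternative implies $\SOP_{3}$ (\cite{Sh96}; \cite[\S 0.2]{Sh16}; \cite{Bai26}), so this divides $\SOP_{3}$ much as the strict order property and the independence property divide instability. It is an unconditional form of the dichotomy in Problem \ref{bailetti}, with the strict order property replaced by Shelah's two criteria for non-universality. By the results quoted above, $\SOP_{3}$ can be replaced by $\SOP_{1}$ here and throughout.

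The paper is organized in the following way. In section 3 we use $\NSOP_{4}$ alone to construct a type $q$ that plays the role of the free amalgam of a tuple with an indiscernible sequence. A single tuple can realize $q$ with many separate intervals of the sequence, but nothing is yet known about its type over their union.

In section 4 we show that, without the olive property, $q$ can be realized over such a union. From this we deduce that a definable relation with an infinite chain realizes every orientation of every finite triangle-free graph (Theorem \ref{amalgamation}). The Main Theorem follows.

In section 5 we show that binary $\NSOP_{4}$ theories satisfy a stronger conclusion, with no assumption on the olive property. As a result, the real-valued hierarchy of \cite{Mut26} collapses on the interval $(3,4]$ for binary theories. The earlier results on this collapse described in \cite{Mut26} concern classes with finitely many forbidden substructures, and we need no such finiteness.

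In section 6 we reduce Problem \ref{shelah}, for regular $\lambda$, to the single case of triangle-free graphs (Theorem \ref{reduction}). We then answer it positively when $\lambda$ is the double successor of a regular cardinal above $\kappa$ (Theorem \ref{nouniversal}). For example, no countable $\SOP_{3}$ theory has a universal model in $\aleph_{3}$ if $\aleph_{3}<2^{\aleph_{0}}$.

We do not decide the case $\lambda=\kappa^{++}$, we do not remove the olive property from the Main Theorem, and we make no claim about symmetry of Conant-independence.

\section{Preliminaries}

We work in a monster model of a complete theory $T$. Lowercase letters may denote finite tuples, and formulas may have parameters. For a formula $R(x,y)$ with $|x|=|y|$, an \emph{$R$-chain} is a sequence $\{a_{s}\}$ with $R(a_{s},a_{t})$ for all $s<t$. We say that $R$ \emph{realizes} a digraph $G$ if there are $\{a_{u}\}_{u\in G}$ with $R(a_{u},a_{w})$ for every edge $u\to w$. Nothing is required of non-edges. A graph is \emph{triangle-free} if it has no three pairwise adjacent vertices.

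\begin{definition}[\cite{Sh96}]
For $n\geq 3$, the theory $T$ has $\SOP_{n}$ if some formula has an infinite chain and does not realize the directed $n$-cycle. Otherwise $T$ is $\NSOP_{n}$.
\end{definition}

By compactness, in an $\NSOP_{n}$ theory any partial type $\rho(x,y)$ with arbitrarily long finite chains has an $n$-cycle, even if $x$ and $y$ are infinite tuples.

\begin{definition}[\cite{Sh16}]\label{olive}
The theory $T$ has the \emph{olive property} if there are $k\geq 2$ and formulas $\varphi_{0}(x,y)$, $\varphi_{1}(x,y)$, $\psi(x_{0},\ldots,x_{k-1},y)$ such that:

(a) For every $m<\omega$ and all functions $f_{\beta}:\beta\to 2$, $\beta<m$, there are $a_{0},\ldots,a_{m-1}$ with $\varphi_{f_{\beta}(\alpha)}(a_{\alpha},a_{\beta})$ for all $\alpha<\beta$, and with $\psi(a_{\alpha_{0}},\ldots,a_{\alpha_{k-1}},a_{\beta})$ whenever $\alpha_{0}<\cdots<\alpha_{k-1}<\beta$ and $f_{\beta}$ vanishes on the whole interval $[\alpha_{0},\alpha_{k-1}]$.

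(b) There are no $a_{0},\ldots,a_{2k}$ with $\varphi_{i\bmod 2}(a_{i},a_{j})$ for all $i<j\leq 2k$ and $\psi(a_{0},a_{2},\ldots,a_{2k-2},a_{2k})$.
\end{definition}

Definition 1.1 of \cite{Sh16} gives a family of olive properties, indexed by a word $\eta$ and a pair $(k_{0},k_{1})$. Ours is the case where $\eta$ is alternating of length $2k$, $k_{0}=k_{1}=k$, and the remaining formulas are trivial. So the Main Theorem remains true if ``olive property'' is read as ``some member of Shelah's family.''

In both definitions parameters can be eliminated. Append them to each tuple, and let the binary formulas say that the appended coordinates agree and satisfy the relevant first-order non-existence statement. Hence neither property is affected by naming constants.

We use $\PM$ in the following form.

\begin{definition}[see \cite{Bai26}]
The theory $T$ has $\PM$ if there is a formula $\varphi(y;x)$ such that for every finite graph $\Gamma$ there are $\{a_{u}\}_{u\in\Gamma}$ with $\{\varphi(y;a_{u})\}_{u\in K}$ consistent exactly when $K$ is a clique of $\Gamma$.
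\end{definition}

For a finite graph $\Gamma$, let $G(\Gamma)$ be the following digraph. Its vertices are $u^{-},u^{+}$ for $u\in\Gamma$, and $z_{K}$ for each clique $K$. Its edges are $u^{-}\to z_{K}\to u^{+}$ for $u\in K$, and $u^{+}\to w^{-}$ for distinct non-adjacent $u,w$. The underlying graph is tripartite, and a triangle would give two distinct non-adjacent vertices in a clique. So it is triangle-free.

\begin{proposition}\label{pm}
The theory $T$ has $\PM$ if and only if it defines, without parameters, a triangle-free graph containing every finite triangle-free graph as an induced subgraph.
\end{proposition}

\begin{proof}
Let $\varphi(y;x)$ witness $\PM$, with its parameters absorbed into $x$. Join $(y,x)$ to $(y',x')$ when
$$\varphi(y;x')\wedge\varphi(y';x)\wedge\neg\exists z\,(\varphi(z;x)\wedge\varphi(z;x')).$$
This relation is symmetric and irreflexive. It is triangle-free, since a common neighbor $(y'',x'')$ would supply $z=y''$. Let $H$ be a finite triangle-free graph, and take $\{a_{u}\}_{u\in H}$ for the complement of $H$. Neighborhoods in $H$ are independent, so there is $b_{u}$ with $\varphi(b_{u};a_{w})$ for every neighbor $w$ of $u$. The map $u\mapsto(b_{u},a_{u})$ preserves edges and non-edges. If we first attach a pendant vertex to each vertex of $H$, it is injective on the original vertices.

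Conversely, given such a graph $E$, let $\varphi(y;x^{-}x^{+})$ be $E(y,x^{-})\wedge E(y,x^{+})$, and embed the underlying graph of $G(\Gamma)$.
\end{proof}

A model of size $\lambda$ is \emph{universal} if every model of $T$ of size $\lambda$ embeds elementarily into it. We use three published facts, all only in section 6.

\begin{fact}[{\cite[\S 2]{Sh96}; see also \cite[\S 0.1]{Sh16}}]\label{sop4}
Let $\mu,\lambda$ be regular with $\mu^{+}<\lambda<2^{\mu}$. A countable theory with $\SOP_{4}$ has no universal model in $\lambda$.
\end{fact}

\begin{fact}[{Club guessing, \cite[Chapter III]{Sh94}}]\label{guessing}
Let $\mu,\lambda$ be regular with $\mu^{+}<\lambda$. There are cofinal sets $C_{\delta}\subseteq\delta$ of order type $\mu$, for $\delta<\lambda$ of cofinality $\mu$, such that every club of $\lambda$ includes some $C_{\delta}$.
\end{fact}

\begin{fact}[\cite{Haj61}]\label{hajnal}
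Let $\nu$ be infinite with $\nu^{+}<\lambda$, and let $g:\lambda\to[\lambda]^{\leq\nu}$. There is $Y\subseteq\lambda$ of size $\lambda$ with $\alpha\notin g(\beta)$ for all distinct $\alpha,\beta\in Y$.
\end{fact}

\section{A free type in $\NSOP_{4}$ theories}

In this section $T$ is $\NSOP_{4}$, and $R(x,y)$ is a formula with an infinite chain. We name the parameters of $R$ and fix an infinite indiscernible $R$-chain.

Call a linearly ordered sequence \emph{standard} if its increasing tuples have the same types as increasing tuples from this chain. Being standard is type-definable and passes to subsequences, and an order-preserving bijection between standard sequences is elementary. A \emph{block} is a standard sequence of order type $\mathbb{Q}$, and $+$ denotes concatenation.

Let $p(x,y)$ be the type of an increasing pair from a standard sequence, so that $R\in p$. Write $A\prec B$ if $p(a,b)$ holds for all $a\in A$ and $b\in B$. This relation need not be transitive.

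\begin{definition}
A \emph{frame} is a tuple $(v;D^{-},L^{-},L^{+},D^{+})$ such that $D^{-}+L^{-}+L^{+}+D^{+}$ is standard, $L^{-}$ and $L^{+}$ are blocks, and $L^{-}\prec v\prec L^{+}$.
\end{definition}

Frames with $D^{\pm}$ empty exist: take $v$ in the middle of a standard sequence. The type of $v$ over $D^{-}D^{+}$ is unrestricted, and will record what has been built so far. The next lemma adds a block to $D^{-}$ or to $D^{+}$. The type of the new block over the tuple is known before we choose the side. The idea of modifying a pattern at a single cut, over the rest of the sequence, goes back to Shelah's proof that unstable theories have the independence property or the strict order property \cite[II.4.7]{Sh90}.

\begin{lemma}\label{step}
Let $(v;D^{-},L^{-},L^{+},D^{+})$ be a frame. There are $v'\equiv_{D^{-}D^{+}}v$ and blocks $K^{-},K^{+},X_{1},X_{2},X_{3}$ such that $K^{-}\prec v'\prec K^{+}$, the block $X_{2}$ is indiscernible over $v'$, and both of the following are frames:
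\begin{align*}
\text{(left)}\quad&(v';\ D^{-}+K^{-}+X_{2},\ X_{3},\ K^{+},\ D^{+}),\\
\text{(right)}\quad&(v';\ D^{-},\ K^{-},\ X_{1},\ X_{2}+K^{+}+D^{+}).
\end{align*}
\end{lemma}

\begin{proof}
Split $L^{-}=K^{-}+L_{0}^{-}$ and $L^{+}=L_{0}^{+}+K^{+}$ into blocks, and put $C=D^{-}K^{-}K^{+}D^{+}$. Let $\rho(xX,x'X')$, with $X$ and $X'$ indexed by $\mathbb{Q}$, be the partial type over $C$ saying:

(1) $x\equiv_{C}x'\equiv_{C}v$;

(2) $D^{-}+K^{-}+X+X'+K^{+}+D^{+}$ is standard;

(3) $x\prec X'$ and $X\prec x'$.

We check that $\rho$ has a chain of each finite length $r$. Split $L_{0}^{-}$ into blocks $J_{0}+\cdots+J_{r-1}$. For $t<r$, take an order-preserving map sending $J_{0}+\cdots+J_{t}$ into $L_{0}^{-}$ and $J_{t+1}+\cdots+J_{r-1}$ into $L_{0}^{+}$. Together with the identity on $C$ this map is elementary, so it extends to an automorphism $\sigma_{t}$. Put $v_{t}=\sigma_{t}^{-1}(v)$. Then $v_{t}\equiv_{C}v$, and $J_{s}\prec v_{t}$ for $s\leq t$, while $v_{t}\prec J_{s}$ for $s>t$. So $\rho(v_{s}J_{s},v_{t}J_{t})$ holds for $s<t$.

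By $\NSOP_{4}$ there are $x_{j}X_{j}$, for $j\in\mathbb{Z}/4\mathbb{Z}$, with $\rho(x_{j}X_{j},x_{j+1}X_{j+1})$. Put $v'=x_{0}$. By (1) we have $v'\equiv_{C}v$, so $K^{-}\prec v'\prec K^{+}$. By (3) we have $v'\prec X_{1}$ and $X_{3}\prec v'$. Condition (2) for the pairs $(X_{2},X_{3})$ and $(X_{1},X_{2})$ now shows that (left) and (right) are frames.

Finally, use Ramsey's theorem and compactness to replace $X_{2}$ by a sequence indiscernible over $Cv'X_{1}X_{3}$ and realizing the EM-type of $X_{2}$ over this set. This preserves both instances of (2).
\end{proof}

Successive applications of the lemma may produce different types. We choose the sides so that one type recurs on both.

\begin{proposition}\label{freetype}
There is a complete type $q(X,x)$, of a block $X$ indiscernible over a tuple $x$, with the following property. For every $m<\omega$ there are $v$ and a standard sequence
$$K_{1}+N_{1}+\cdots+K_{m}+N_{m}+N'_{1}+K'_{1}+\cdots+N'_{m}+K'_{m},$$
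whose summands are blocks, such that $K_{j}\prec v\prec K'_{j}$, $q(N_{j},v)$ and $q(N'_{j},v)$ hold for all $j$.
\end{proposition}

\begin{proof}
Let $\mathcal{Q}$ be the set of types $\tp(X,v)$ with $X$ a block indiscernible over $v$. It is closed, so it is compact. Suppose that no $q\in\mathcal{Q}$ works. By compactness, for each $q$ there are $m_{q}$ and $\psi_{q}\in q$ such that the conclusion fails for $m_{q}$ even with $\psi_{q}$ in place of $q$. Finitely many of these formulas, say $\psi_{1},\ldots,\psi_{s}$, cover $\mathcal{Q}$. Let $m$ be the largest of the corresponding $m_{q}$.

Start from a frame with $D^{\pm}$ empty and apply Lemma \ref{step} a total of $2sm$ times. Give each step the least label $e\leq s$ for which $\psi_{e}(X_{2},v')$ holds at that step. Pass to the left frame if an even number of earlier steps have the same label, and to the right frame otherwise.

A left step appends $K^{-}+X_{2}$ to $D^{-}$, and a right step prepends $X_{2}+K^{+}$ to $D^{+}$. Each later step preserves the type of the distinguished tuple over these blocks. So if $v$ is the tuple in the last frame, every added $K^{-}$ satisfies $K^{-}\prec v$, every added $K^{+}$ satisfies $v\prec K^{+}$, and every $X_{2}$ added with label $e$ satisfies $\psi_{e}(X_{2},v)$.

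Some label $e$ occurs at least $2m$ times, hence at least $m$ times on each side. The blocks added at those steps contradict the choice of $\psi_{e}$.
\end{proof}

Fix such a $q$. Write $q_{k}$ for the type of $(n_{0},\ldots,n_{k-1},v)$, where $(N,v)\models q$ and $n_{0},\ldots,n_{k-1}$ is an increasing tuple from $N$. In the generic digraph without directed cycles of length at most three, $q$ says that there are no edges between $v$ and $N$.

\begin{corollary}\label{patterns}
Let $\{c_{\alpha}\}_{\alpha<m}$ be standard and let $f:m\to 2$. There is $v$ such that $R(v,c_{\alpha})$ holds whenever $f(\alpha)=1$, and $q_{k}(c_{\alpha_{0}},\ldots,c_{\alpha_{k-1}},v)$ holds whenever $\alpha_{0}<\cdots<\alpha_{k-1}$ and $f$ vanishes on $[\alpha_{0},\alpha_{k-1}]$. The same is true with $R(c_{\alpha},v)$ in place of $R(v,c_{\alpha})$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{freetype} with $m+1$. Map $\{c_{\alpha}\}$ order-preservingly into $N'_{1}+K'_{1}+\cdots+N'_{m+1}+K'_{m+1}$, sending each maximal interval where $f=0$ into a single $N'_{j}$, and each maximal interval where $f=1$ into a single $K'_{j}$. Extend this map to an automorphism and pull $v$ back. For the last sentence use the unprimed blocks.
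\end{proof}

\section{Amalgamation without the olive property}

We keep the notation of section 3. Corollary \ref{patterns} controls the type of $v$ over each interval where $f$ vanishes, but not over several of these intervals together. This is exactly the difference between clauses (a) and (b) of Definition \ref{olive}.

\begin{lemma}\label{shuffle}
Suppose $T$ is $\NSOP_{4}$ and does not have the olive property, and let $k\geq 2$. For every $(n_{0},\ldots,n_{k-1},v)\models q_{k}$ there are $o_{0},\ldots,o_{k-1}$ and $i_{0},\ldots,i_{k-1}$ such that
$$n_{0},o_{0},\ldots,n_{k-1},o_{k-1}\qquad\text{and}\qquad n_{0},i_{0},\ldots,n_{k-1},i_{k-1}$$
are $R$-chains, and $R(v,o_{j})$ and $R(i_{j},v)$ hold for all $j$.
\end{lemma}

\begin{proof}
We find the $o_{j}$. Fix $\chi\in q_{k}$, and define formulas on pairs by
\begin{align*}
\varphi_{0}(xz,x'z')&:=R(x,x'),\\
\varphi_{1}(xz,x'z')&:=R(x,x')\wedge R(z',x),\\
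\psi(x_{0}z_{0},\ldots,x_{k-1}z_{k-1},x'z')&:=\chi(x_{0},\ldots,x_{k-1},z').
\end{align*}
These satisfy clause (a) of Definition \ref{olive}. Indeed, given $\{f_{\beta}\}_{\beta<m}$, take a standard sequence $\{c_{\alpha}\}_{\alpha<m}$. Let $v_{\beta}$ be given by Corollary \ref{patterns} for $\{c_{\alpha}\}_{\alpha<\beta}$ and $f_{\beta}$, and put $a_{\beta}=c_{\beta}v_{\beta}$.

So clause (b) fails, as witnessed by some pairs $d_{0}w_{0},\ldots,d_{2k}w_{2k}$. Then $d_{0},\ldots,d_{2k-1}$ is an $R$-chain, $R(w_{2k},d_{j})$ holds for odd $j$, and $\chi(d_{0},d_{2},\ldots,d_{2k-2},w_{2k})$ holds. As $\chi$ was arbitrary, compactness gives the $o_{j}$ over some realization of $q_{k}$. Since $q_{k}$ is complete, they exist over every realization.

The $i_{j}$ are found in the same way, with $R(x,z')$ in place of $R(z',x)$. No relation between the $o_{j}$ and the $i_{j}$ is required.
\end{proof}

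\begin{lemma}\label{apex}
Suppose $T$ is $\NSOP_{4}$ and does not have the olive property. Let $X$ be a finite acyclic digraph, and let $O,I\subseteq X$ be disjoint, with no edge in either direction between them. Then there are a realization $\{a_{u}\}_{u\in X}$ of $X$ by $R$ and a tuple $v$ with $R(v,a_{u})$ for $u\in O$ and $R(a_{u},v)$ for $u\in I$.
\end{lemma}

\begin{proof}
We may assume $X=\{0,\ldots,k-1\}$ with $k\geq 2$ and all edges increasing. Take tuples as in Lemma \ref{shuffle}. Let $a_{j}$ be $o_{j}$ if $j\in O$, $i_{j}$ if $j\in I$, and $n_{j}$ otherwise. Every edge avoids $O$ or avoids $I$, so it is realized within one of the two chains.
\end{proof}

This lemma adds one vertex to an acyclic digraph. To iterate it, we change the relation $R$ at each step.

\begin{theorem}\label{amalgamation}
Let $T$ be an $\NSOP_{4}$ theory without the olive property. Then every formula $R(x,y)$ with an infinite chain realizes every orientation of every finite triangle-free graph.
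\end{theorem}

\begin{proof}
We use induction on the size of the oriented graph $G$, for all $R$ simultaneously. The empty graph is trivial. Fix $g\in G$, and let $G'=G\setminus\{g\}$.

For $m<\omega$, let $X_{m}$ be the digraph on $G'\times m$ with an edge $(u,s)\to(w,t)$ whenever $u\to w$ and $s<t$. It is acyclic. Put
$$O=\{(u,s):g\to u\},\qquad I=\{(u,s):u\to g\}.$$
These sets are disjoint, and there is no edge between them because $G$ has no triangles. Apply Lemma \ref{apex} for every $m$. By compactness there are $v$ and $\{a_{u,s}\}_{u\in G',\,s<\omega}$ satisfying its conclusion for all $m$ at once.

For tuples $\bar{x}=(x_{u})_{u\in G'}$ and $\bar{y}=(y_{u})_{u\in G'}$, define
\begin{align*}
U(\bar{x})&:=\bigwedge_{g\to u}R(v,x_{u})\wedge\bigwedge_{u\to g}R(x_{u},v),\\
R'(\bar{x},\bar{y})&:=U(\bar{x})\wedge U(\bar{y})\wedge\bigwedge_{u\to w\text{ in }G'}R(x_{u},y_{w}).
\end{align*}
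The tuples $(a_{u,s})_{u\in G'}$, for $s<\omega$, form an infinite $R'$-chain. By induction $R'$ realizes $G'$, say by tuples $\bar{b}^{u}=(b^{u}_{w})_{w\in G'}$ for $u\in G'$. If $u$ is isolated in $G'$, take $\bar{b}^{u}$ from the chain, so that $U(\bar{b}^{u})$ holds for every $u$.

Now send $g$ to $v$ and each $u\in G'$ to $b^{u}_{u}$. An edge $u\to w$ of $G'$ is realized because of $R'(\bar{b}^{u},\bar{b}^{w})$, and the edges at $g$ are realized because of $U$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose $T$ is $\NSOP_{4}$ and does not have the olive property, and let $R$ witness $\SOP_{3}$. Let $\varphi(y;x^{-}x^{+})$ be $R(x^{-},y)\wedge R(y,x^{+})$. Given a finite graph $\Gamma$, Theorem \ref{amalgamation} gives a realization of $G(\Gamma)$ by $R$. Let $a_{u}^{-}$, $a_{u}^{+}$ and $b_{K}$ be the tuples assigned to $u^{-}$, $u^{+}$ and $z_{K}$.

If $K$ is a clique, then $b_{K}$ realizes $\{\varphi(y;a_{u}^{-}a_{u}^{+})\}_{u\in K}$. Suppose instead that $u\neq w$ are non-adjacent. A common realization $b$ of $\varphi(y;a_{u}^{-}a_{u}^{+})$ and $\varphi(y;a_{w}^{-}a_{w}^{+})$ would give the $3$-cycle
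$$R(b,a_{u}^{+})\wedge R(a_{u}^{+},a_{w}^{-})\wedge R(a_{w}^{-},b).$$
So $\varphi$ witnesses $\PM$.
\end{proof}

\section{Binary theories}

A theory is \emph{binary} if every formula is equivalent to a Boolean combination of formulas in at most two free variables. In a binary theory the type of a family of tuples is determined by the types of its pairs, and this survives naming constants. Kaplan, Ramsey and Simon \cite{KRS24} study the levels of the hierarchy up to $\NSOP_{3}$ for these theories. At the next level, binarity replaces the hypothesis on the olive property and also lets us realize digraphs containing transitive triangles.

\begin{theorem}\label{binary}
Let $T$ be a binary $\NSOP_{4}$ theory. Then every formula $R(x,y)$ with an infinite chain realizes every finite digraph with no directed cycle of length at most three.
\end{theorem}

\begin{proof}
For such a digraph $G$, the sets $O$ and $I$ in the proof of Theorem \ref{amalgamation} are disjoint, and there is no edge from $O$ to $I$. So the same induction applies, once we prove the conclusion of Lemma \ref{apex} allowing edges from $I$ to $O$. Again let $X=\{0,\ldots,k-1\}$ with all edges increasing.

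By Proposition \ref{freetype} with $m=k+1$, for each $t\leq k$ there are $v$ and a standard sequence $n_{0},e_{0},\ldots,n_{k-1},e_{k-1}$ such that
$$q_{1}(n_{j},v)\text{ for all }j,\qquad e_{j}\prec v\text{ for }j<t,\qquad v\prec e_{j}\text{ for }j\geq t.$$
Let $\pi_{t}$ be the type of this configuration. We have specified the complete type of every pair. So by binarity, $\pi_{t}$ and $\pi_{t+1}$ agree once the variable for $e_{t}$ is deleted.

Start with a realization of $\pi_{0}$, and write $o_{j}$ for its $e_{j}$. For $t=0,\ldots,k-1$ in turn, replace $o_{t}$ by a tuple $i_{t}$ so as to obtain a realization of $\pi_{t+1}$. Then $R(v,o_{j})$ and $R(i_{j},v)$ hold for all $j$. Moreover, for $j<j'$, the relation $R$ holds from each of $n_{j},o_{j},i_{j}$ to each of $n_{j'},o_{j'},i_{j'}$, except possibly from $o_{j}$ to $i_{j'}$. Indeed, each of the other pairs occurs together at some stage; for $i_{j}$ and $o_{j'}$ this is the realization of $\pi_{j+1}$. Now define the $a_{j}$ as in Lemma \ref{apex}.
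\end{proof}

For real $r\geq 3$, consider the digraph on the circle with an edge from each point to every other point at most $2\pi/r$ counterclockwise from it. Following Mutchnik (see \cite{Mut26}), a theory is $\NSOP_{r}$ if every formula with an infinite chain realizes this digraph.

\begin{corollary}
For $3<r\leq 4$, a binary theory is $\NSOP_{r}$ if and only if it is $\NSOP_{4}$.
\end{corollary}

\begin{proof}
The digraph contains a directed $4$-cycle, since $r\leq 4$. It contains no shorter directed cycle, since $r>3$. Apply Theorem \ref{binary} and compactness.
\end{proof}

\section{Universal models in the $\NSOP_{n}$ hierarchy}

We begin with Shelah's theorem \cite{Sh16} on the olive property. We include his argument, specialized to Definition \ref{olive}.

\begin{proposition}\label{olivenouniversal}
Let $\mu,\lambda$ be regular with $\mu^{+}<\lambda<2^{\mu}$. A countable theory with the olive property has no universal model in $\lambda$.
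\end{proposition}

\begin{proof}
Take $k,\varphi_{0},\varphi_{1},\psi$ without parameters, and suppose that $M$ is universal, with universe $\lambda$. Take $C_{\delta}$ as in Fact \ref{guessing}, enumerated increasingly as $\{\gamma_{\delta,i}\}_{i<\mu}$. For $A\subseteq\mu$, let $f^{A}_{\delta}:\delta\to 2$ be the characteristic function of $\bigcup_{i\in A}[\gamma_{\delta,i},\gamma_{\delta,i+1})$, and let $f^{A}_{\beta}=0$ if $\mathrm{cf}(\beta)\neq\mu$. By compactness and universality there are $\{a^{A}_{\alpha}\}_{\alpha<\lambda}$ in $M$ satisfying clause (a) for these functions.

There is a club $E_{A}$ of limit ordinals $\varepsilon$ with two properties. First, $a_{\alpha}^{A}$ is a tuple from $\varepsilon$ for all $\alpha<\varepsilon$. Second, any formula with parameters from $\varepsilon$ that holds of $a^{A}_{\beta}$ for some $\beta\geq\varepsilon$ holds of $a^{A}_{\beta}$ for cofinally many $\beta<\varepsilon$. Choose $\delta_{A}$ with $C_{\delta_{A}}\subseteq E_{A}$.

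Since $2^{\mu}>\lambda$, there are $A\neq B$ with $\delta_{A}=\delta_{B}=\delta$ and $a^{A}_{\delta}=a^{B}_{\delta}=a$. Say $i\in B\setminus A$, and let $J=[\gamma_{\delta,i},\gamma_{\delta,i+1})$. We choose $\beta_{0}<\cdots<\beta_{2k-1}$ in $J$, writing $b_{j}=a^{A}_{\beta_{j}}$ for even $j$ and $b_{j}=a^{B}_{\beta_{j}}$ for odd $j$, so that $b_{j}$ satisfies $\bigwedge_{l<j}\varphi_{l\bmod 2}(b_{l},y)$. This is possible because $a$ satisfies that formula and $\gamma_{\delta,i+1}\in E_{A}\cap E_{B}$. As $f^{A}_{\delta}$ vanishes on $J$, we also have $\psi(b_{0},b_{2},\ldots,b_{2k-2},a)$. So $b_{0},\ldots,b_{2k-1},a$ contradict clause (b).
\end{proof}

The trichotomy now shows that, in these cardinals, the generic triangle-free graph has a universal model if any $\SOP_{3}$ theory does.

\begin{theorem}\label{reduction}
Let $\mu,\lambda$ be regular with $\mu^{+}<\lambda<2^{\mu}$. The following are equivalent:

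(1) Some $\SOP_{3}$ theory of size at most $\lambda$ has a universal model in $\lambda$.

(2) Some triangle-free graph of size $\lambda$ contains every triangle-free graph of size $\lambda$ as an induced subgraph.
\end{theorem}

\begin{proof}
Assume (1), with universal model $M$. Any reduct of $M$ is universal for its own theory, so we may assume that the theory is countable. By Fact \ref{sop4}, Proposition \ref{olivenouniversal} and the Main Theorem, it has $\PM$. Consider the definable graph of Proposition \ref{pm}. By compactness, each triangle-free graph of size $\lambda$ is an induced subgraph of its interpretation in some model of size $\lambda$, and hence of its interpretation in $M$.

Conversely, the theory of the generic triangle-free graph has $\SOP_{3}$ \cite{Sh96} and eliminates quantifiers. So any of its models of size $\lambda$ extending a graph as in (2) is universal.
\end{proof}

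The next proof repeats an attempt at diagonalization until a decreasing sequence of small sets stabilizes. It is patterned on Shelah's proof of Fact \ref{guessing}.

\begin{theorem}\label{nouniversal}
Let $\kappa<\nu$ be infinite cardinals with $\nu$ regular, and suppose $\lambda=\nu^{++}<2^{\kappa}$. Then no $\SOP_{3}$ theory of size at most $\lambda$ has a universal model in $\lambda$. In particular, this holds for $\lambda=\kappa^{+n}<2^{\kappa}$ with $3\leq n<\omega$.
\end{theorem}

\begin{proof}
Otherwise, Theorem \ref{reduction} with $\mu=\nu$ gives a universal triangle-free graph $M$ on $\lambda$.

Let $\mathcal{F}$ be a family of at most $\lambda$ nonempty subsets of $\lambda$, each of size at most $\kappa$. Define a graph $H(\mathcal{F})$ on the disjoint union of $\lambda$ and $\mathcal{F}\times 2$. Join $\alpha$ to $(F,0)$ and $(F,1)$ when $\alpha\in F$, and join $(F,0)$ to $(F',1)$ when $F\cap F'=\emptyset$. This graph is triangle-free.

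Given an embedding $f:H(\mathcal{F})\to M$, say that $y\in M$ \emph{hits} $F\in\mathcal{F}$ if $y$ is adjacent to both $f(F,0)$ and $f(F,1)$. As $M$ is triangle-free, any two sets hit by $y$ intersect. Let $S_{f}(y)$ be one of the sets hit by $y$, or $\emptyset$ if there is none, and put $S_{f}(W)=\bigcup_{y\in W}S_{f}(y)$.

Since $\nu$ is regular and $\lambda=\nu^{++}$, both $[\lambda]^{\leq\nu}$ and $[\lambda]^{<\nu}$ have cofinality $\lambda$ under inclusion. Fix a cofinal $\mathcal{W}\subseteq[\lambda]^{\leq\nu}$ and a cofinal $\mathcal{Z}\subseteq[\lambda\times\mathcal{W}]^{<\nu}$, both of size $\lambda$. Call two elements $(\alpha,W)$ and $(\alpha',W')$ of $\lambda\times\mathcal{W}$ \emph{$f$-separated} if
$$f(\alpha)\in W,\qquad f(\alpha')\in W',\qquad\alpha\notin S_{f}(W'),\qquad\alpha'\notin S_{f}(W).$$

\begin{claim}\label{decode}
Let $\{(\alpha_{i},W_{i})\}_{i<\kappa}$ be pairwise $f$-separated, and let $F\in\mathcal{F}$ be a subset of $\{\alpha_{i}\}_{i<\kappa}$. Then $\alpha_{i}\in F$ if and only if some $y\in W_{i}$ hits $F$.
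\end{claim}

\begin{proof}
If $\alpha_{i}\in F$, take $y=f(\alpha_{i})$. If $y\in W_{i}$ hits $F$, then $F$ meets $S_{f}(y)\subseteq S_{f}(W_{i})$. The latter set contains no $\alpha_{j}$ with $j\neq i$, so $\alpha_{i}\in F$.
\end{proof}

We define families $\mathcal{F}_{\zeta}$ and embeddings $f_{\zeta}:H(\mathcal{F}_{\zeta})\to M$ by recursion on $\zeta<\nu$. Call $Z\in\mathcal{Z}$ \emph{active} at stage $\zeta$ if it contains a sequence $\{(\alpha_{i},W_{i})\}_{i<\kappa}$, with distinct $\alpha_{i}$, that is pairwise $f_{\xi}$-separated for every $\xi<\zeta$. For each active $Z$, fix such a sequence. Since $2^{\kappa}>\lambda$, we can choose a nonempty $A\subseteq\kappa$ that differs from
\begin{equation}\label{trace}
\{i<\kappa: W_{i}\text{ contains a common neighbor of }u\text{ and }u'\}
\end{equation}
for all $u,u'\in M$. Put $F_{\zeta,Z}=\{\alpha_{i}\}_{i\in A}$. Let $\mathcal{F}_{\zeta}$ consist of these sets, and let $f_{\zeta}$ be any embedding of $H(\mathcal{F}_{\zeta})$ into $M$.

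After the recursion, choose for each $\alpha<\lambda$ a set $W(\alpha)\in\mathcal{W}$ containing $f_{\zeta}(\alpha)$ for all $\zeta<\nu$. The set $g(\alpha)=\bigcup_{\zeta<\nu}S_{f_{\zeta}}(W(\alpha))$ has size at most $\nu$. By Fact \ref{hajnal}, there are $\kappa$ many ordinals $\alpha$ such that the pairs $(\alpha,W(\alpha))$ are pairwise $f_{\zeta}$-separated for every $\zeta<\nu$. Take $Z\in\mathcal{Z}$ containing these pairs. Then $Z$ is active at every stage.

Let $P_{\zeta}$ be the set of pairs of elements of $Z$ that are $f_{\xi}$-separated for all $\xi<\zeta$. These sets decrease with $\zeta$, and $|Z|<\nu$. So $P_{\zeta}=P_{\zeta+1}$ for some $\zeta<\nu$. The sequence fixed for $Z$ at stage $\zeta$ is therefore also pairwise $f_{\zeta}$-separated. By Claim \ref{decode}, the set $A$ chosen for $Z$ at that stage equals (\ref{trace}) for $u=f_{\zeta}(F_{\zeta,Z},0)$ and $u'=f_{\zeta}(F_{\zeta,Z},1)$. This contradicts the choice of $A$.
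\end{proof}

For $\SOP_{4}$ and for the olive property, non-existence begins one cardinal earlier, at $\kappa^{++}$ for regular $\kappa$. By Theorem \ref{reduction}, whether the same holds for every $\SOP_{3}$ theory is now a question about graphs alone. Its first instance is the following.

\begin{problem}
Is it consistent that $\aleph_{2}<2^{\aleph_{0}}$ and there is a universal triangle-free graph of size $\aleph_{2}$?
\end{problem}

In the proof of the Main Theorem, the failure of the olive property was used only for Lemma \ref{shuffle}. We know of no $\NSOP_{4}$ theory in which the conclusion of Theorem \ref{binary} fails.

\begin{problem}
Does the conclusion of Theorem \ref{binary} hold in every $\NSOP_{4}$ theory?
\end{problem}

A positive answer would remove the olive property from the Main Theorem, and would show that $\NSOP_{r}=\NSOP_{4}$ for all $3<r\leq 4$.

\end{document}
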